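\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title[Sharp error bounds on time-splitting methods for the NLSE]{Sharp error bounds on time-splitting methods for the nonlinear Schr\"odinger equation with low regularity nonlinearity and no step size restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
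We prove error bounds for time-splitting Fourier spectral methods applied to the periodic nonlinear Schr\"odinger equation in dimension $d\le3$ with nonlinearity $f(\rho)=\beta\rho^\sigma$. No relation between the time step $\tau$ and the mesh size $h$ is imposed. For an $H^2$-potential and an $H^2$-solution, the Lie-Trotter method has $L^2$-error $O(\tau+h^2)$ for every $\sigma>0$. Under the corresponding higher regularity, it is of first order in $H^1$ for $\sigma\ge1/2$, and the Strang method has order $\min\{2,1+\sigma\}$ in $L^2$ for $\sigma>0$ and $\min\{2,1/2+\sigma\}$ in $H^1$ for $\sigma\ge1/2$. Stationary solutions show that these orders are sharp for non-integer $\sigma$, and that a restriction $\tau\lesssim h^2$ is necessary for rough potentials. Under that restriction, we lower the thresholds for second order convergence from $\sigma\ge1$ to $\sigma>1/4$ in $L^2$, and from $\sigma\ge3/2$ to $\sigma>3/4$ in $H^1$. The main tool is a local smoothing estimate across the nodal sets of the solution, which controls the resonant Fourier modes.
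\end{abstract}

\maketitle

\section{Introduction}

We study the discretization of the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{NLSE}
i\partial_t\psi=-\Delta\psi+V(x)\psi+f(|\psi|^2)\psi,\quad x\in\Omega,\ t>0,\qquad \psi(\cdot,0)=\psi_0,
\end{equation}
on a periodic box $\Omega=\prod_{j=1}^d(0,L_j)$, $d=1,2,3$. The potential $V$ is real and bounded, and
\[
f(\rho)=\beta\rho^\sigma,\qquad \beta\in\R,\quad\sigma>0.
\]
Non-integer exponents occur in models of quantum droplets, Bose-Fermi mixtures and exchange interactions; see \cite{BW}. For such exponents the nonlinear term loses smoothness wherever $\psi$ vanishes.

For smooth potential and nonlinearity, the convergence of time-splitting methods is classical \cite{BBD,Lubich,ESS}. Non-integer powers on $\R^d$ have been treated for schemes that filter out frequencies above $\tau^{-1/2}$, where $\tau$ is the time step \cite{Ignat,CK,Carles}. On a bounded domain and without a filter, Bao and Wang \cite{BW} obtained the $L^2$-order $1/2+\sigma$ for the Lie-Trotter method when $\sigma\le1/2$.

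The closest work to ours is that of Bao, Ma and Wang \cite{BMW}. For the Lie-Trotter method they proved first order in $L^2$ for $\sigma>0$, and in $H^1$ for $\sigma\ge1/2$. For the Strang method they proved second order in $L^2$ for $\sigma\ge1$, and in $H^1$ for $\sigma\ge3/2$ or $\sigma=1$. Their bounds allow rough potentials, but all four require the CFL-type condition $\tau<h^2/\pi$, where $h$ is the mesh size. Their experiments suggest that this condition is needed for rough potentials but not for rough nonlinearities, and they left the latter question open. Related work concerns exponential integrators \cite{EWI,BWW} and the spatial discretization of rough potentials \cite{BSW}. Order reduction for linear equations with singular potentials is studied in \cite{Burgarth,Becker}, and instabilities caused by resonant time steps in \cite{FJ}.

This paper answers that question. The results, stated in Section~\ref{sec:main}, are as follows.
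\begin{enumerate}[(i)]
\item For a sufficiently regular potential, all four bounds of \cite{BMW} hold with no step size restriction, for the same exponents $\sigma$ and the same solution classes. This includes the semi-discrete schemes.
\item Below the thresholds of \cite{BMW}, the Strang method has order $1+\sigma$ in $L^2$ and, if $\sigma\ge1/2$, order $1/2+\sigma$ in $H^1$. We prove matching lower bounds for $\sigma\ne1$.
\item Under a CFL-type condition, the Strang method has second order in $L^2$ for $\sigma>1/4$ and in $H^1$ for $\sigma>3/4$. For rough potentials we prove that the condition is necessary, and we find its sharp constant, which in one dimension is $2/\pi$.
\end{enumerate}

The proof first reduces the global error to that of a one-point quadrature rule for the Duhamel integral. On Fourier modes with $\tau|\xi|^2$ bounded away from $2\pi$ from below, we trade spatial derivatives for temporal ones. This is a variant of the regularity compensation oscillation technique of \cite{BCF,BMW}, and the idea goes back to Kato \cite{Kato}. The difficulty lies in the higher modes, which resonate when $\tau|\xi|^2$ is near $2\pi\mathbb Z$. Sobolev regularity does not suffice there: in general $|\psi|^{2\sigma}\psi\in H^r$ only for $r<3/2+2\sigma$ (cf.\ \cite{BM}), which would give the order $3/4+\sigma$.

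We recover the missing half derivative geometrically. The complex nonlinearity is an average of real ones, $|u|^{2\sigma}u$. Up to an acceptable error, the part of $|u|^{2\sigma}u$ at frequency near $K\xi_0$ lives in a layer of width $1/K$ around those points of $\{u=0\}$ where the normal is nearly parallel to $\xi_0$. A free wave of that frequency crosses the layer transversally and spends little time in it. We quantify this by a mass flux identity, in the spirit of local smoothing and virial estimates \cite{CS,PV}, with a weight built from $u$ itself. No nondegeneracy of the nodal set is assumed.

Section~2 defines the schemes and states the theorems. Section~3 proves the error bounds, using an estimate for the resonant modes that is established in Section~4. Section~5 proves the lower bounds, and Section~6 concludes. All Sobolev spaces are periodic. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\tau$, $h$, the step index and the frequency parameters.

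\section{Time-splitting methods and main results}

\subsection{The LTFS and STFS methods}
Write \eqref{NLSE} as $\partial_t\psi=i\Delta\psi+B(\psi)$, and let $\Phi_B^t$ be the flow of $B$:
\[
B(v)=-i\big(V+f(|v|^2)\big)v,\qquad \Phi_B^t(v)=e^{-it(V+f(|v|^2))}v.
\]
For even $N$, let $P_N$ be the $L^2$-projection onto the modes $e^{i\xi\cdot x}$ with $\xi_j=2\pi l_j/L_j$ and $-N/2\le l_j<N/2$. Set $h=\max_jL_j/N$. We allow $N=\infty$, meaning $P_N=I$ and $h=0$. With $t_n=n\tau$ and $\psi^0=P_N\psi_0$, define
\begin{equation}\label{scheme}
\psi^{n+1}=e^{i(1-\theta)\tau\Delta}P_N\Phi_B^\tau(v^n),\qquad v^n=e^{i\theta\tau\Delta}\psi^n.
\end{equation}
For $\theta=0$ this is the Lie-Trotter time-splitting Fourier spectral (LTFS) method of \cite{BMW}. For $\theta=1/2$ it is the Strang (STFS) method.

Let $\lambda_N=\pi^2N^2\sum_jL_j^{-2}$ be the largest retained value of $|\xi|^2$. The \emph{CFL condition} is
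\begin{equation}\label{CFL}
\tau\lambda_N\le\kappa\quad\text{for a fixed }\kappa<2\pi.
\end{equation}
In one dimension, the condition of \cite{BMW} corresponds to $\kappa=\pi$.

\subsection{Main results}\label{sec:main}
For $\ell\in\{0,1\}$, set
\begin{gather*}
\err_\ell=\max_{0\le n\le T/\tau}\|\psi(t_n)-\psi^n\|_{H^\ell},\qquad Y^0=L^\infty,\qquad Y^1=W^{1,4},\\
\cX^s=C([0,T];H^s)\cap C^1([0,T];H^{s-2}).
\end{gather*}
In the next two theorems, $\sigma>0$ if $\ell=0$, and $\sigma\ge1/2$ if $\ell=1$. The bounds hold for all $0<\tau<\tau_0$ and $0\le h<h_0$, with suitable $\tau_0,h_0>0$.

\begin{theorem}\label{thm:LT}
Let $\psi\in\cX^{2+\ell}$. Assume either
\begin{enumerate}[\rm(i)]
\item $V\in H^{2+\ell}$, with no relation between $\tau$ and $h$; or
\item $V\in Y^\ell$ and \eqref{CFL}.
\end{enumerate}
Then the LTFS method satisfies $\err_\ell\lesssim\tau+h^2$.
\end{theorem}

\begin{theorem}\label{thm:ST}
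Let $\psi\in\cX^s$ for an integer $s$ with $2+\ell\le s\le4+\ell$. Put $\gamma=\min\{s,2+2\sigma\}$ if $\sigma\neq1$, and $\gamma=s$ if $\sigma=1$. The STFS method satisfies the following bounds.
\begin{enumerate}[\rm(i)]
\item If $V\in H^\gamma$, then, with no relation between $\tau$ and $h$,
\[
\err_\ell\lesssim\tau^{(\gamma-\ell)/2}+h^{s-\ell}.
\]
In particular, $\err_\ell\lesssim\tau^{\min\{2,\,1+\sigma-\ell/2\}}+h^4$ when $s=4+\ell$.
\item If $s=4+\ell$, $\sigma>1/4+\ell/2$, $V\in Y^\ell$ and \eqref{CFL} holds, then $\err_\ell\lesssim\tau^2+h^4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\Omega=(0,2\pi)$ and $T>0$. In each case below there are a time-independent solution $\psi=Q$ and a sequence of integers $l\to\infty$ such that the bounds on $\err_\ell$ hold for $\tau=2\pi/l^2$ and all $2l\le N\le\infty$.
\begin{enumerate}[\rm(i)]
\item Let $V=0$, $\beta=-1$, $0<\sigma<3/2$ and $\sigma\ne1$. Then $Q\in H^s$ for all integers $s\le5$ with $s<7/2+2\sigma$, and
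\begin{alignat*}{2}
\err_\ell&\gtrsim\tau^{1+\sigma-\ell/2}&\quad&\text{for the STFS method, if }\ell/2\le\sigma<1+\ell/2,\\
\err_1&\gtrsim\tau^{1/2+\sigma}&&\text{for the LTFS method, if }\sigma<1/2.
\end{alignat*}
Moreover, $\|Q-P_NQ\|_{H^\ell}\gtrsim h^{7/2+2\sigma-\ell}$ for all large $N$.
\item Let $\beta=0$. Let $s=2+\ell$ for the LTFS method, let $s$ be as in Theorem~\ref{thm:ST} for the STFS method, and let $s-2\le r<s$. There is $V\in H^r\cap C^{s-2}$ for which $Q\in H^s$ and
\[
\err_\ell\gtrsim\tau^{(r-\ell)/2}|\ln\tau|^{-2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The solution classes $\cX^{2+\ell}$ and $\cX^{4+\ell}$ are those of \cite{BMW}, except that we assume nothing about $\partial_t^2\psi$. Theorem~\ref{thm:LT}(ii) is the result of \cite{BMW} with a larger CFL constant. For $\sigma\le1/2$, the order $1+\sigma$ in Theorem~\ref{thm:ST} needs only $\psi\in\cX^3$.
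\end{remark}

\begin{remark}
By Theorem~\ref{thm:lower}(i), the $\sigma$-dependent orders and thresholds in part (i) of Theorems~\ref{thm:LT} and~\ref{thm:ST} are sharp, and an $O(h^4)$ bound fails when $\sigma<1/4+\ell/2$. By Theorem~\ref{thm:lower}(ii), the order $(s-\ell)/2$ is lost if $V\in H^s$ is weakened to $V\in H^r$ with $r<s$. For a continuous potential there need be no positive order at all. Since $N=2l$ gives $\tau\lambda_N=2\pi$, the value $\kappa=2\pi$ is not admissible in \eqref{CFL}.
\end{remark}

\section{Proof of Theorems \ref{thm:LT} and \ref{thm:ST}}

We treat both methods together, taking $s=\gamma=2+\ell$ for the LTFS method. Cases (i) and (ii) refer to the two parts of the theorems. In case (i) we fix $\kappa=\pi$. In both cases $V\in Y^\ell$. Put
\[
q=\frac{s-\ell}2\in\Big\{1,\frac32,2\Big\},\qquad
p=\begin{cases}(\gamma-\ell)/2&\text{in case (i)},\\ q&\text{in case (ii)}.\end{cases}
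\]
Then $1\le p\le q$, and the claim is $\err_\ell\lesssim\tau^p+h^{2q}$. We write $t_{k+\theta}=(k+\theta)\tau$ and $b(t)=B(\psi(t))$. We denote by $\Pi$ the projection onto the modes with $\tau|\xi|^2\le\kappa$.

\subsection{Some estimates for the operator $B$}
Let $F(z)=|z|^{2\sigma}z$ on $\mathbb C$, let $g(y)=|y|^{2\sigma}y$ on $\R$, and let $\nu=1+2\sigma$. Writing $z$ in polar form gives
\begin{equation}\label{average}
F(z)=c_\sigma\int_0^{2\pi}g\big(\operatorname{Re}(e^{-i\vartheta}z)\big)e^{i\vartheta}\rmd\vartheta,\qquad c_\sigma^{-1}=\int_0^{2\pi}|\cos\vartheta|^{\nu+1}\rmd\vartheta.
\end{equation}
We also use the elementary bound
\begin{equation}\label{free}
\|(e^{it\Delta}-I)v\|_{H^\ell}\lesssim|t|^{q-1}\|v\|_{H^{s-2}}.
\end{equation}

\begin{lemma}\label{lem:b}
Let $V\in Y^\ell$, $\psi\in\cX^s$ and $\alpha=\min\{q-1,2\sigma-\ell\}$.
\begin{enumerate}[\rm(a)]
\item $b\in C([0,T];H^{s-2})\cap W^{1,\infty}(0,T;H^\ell)$.
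\item If $\alpha>0$, then $b'$ is $\alpha$-H\"older continuous in time with values in $H^\ell$.
\item If $q=2$ and $\sigma>1/4+\ell/2$, then $b''\in L^2(0,T;H^\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $b=\psi_t-i\Delta\psi$ and $b'=-i(V\psi_t+\beta DF(\psi)\psi_t)$. The map $DF$ is locally bounded, and locally Lipschitz if $\sigma\ge1/2$. The claim follows from $H^2\subset L^\infty$ and $H^1\subset L^4$.

(b) Since $\psi_{tt}=i\Delta\psi_t+b'$,
\begin{equation}\label{duhamel-t}
\psi_t(t)=e^{i(t-t')\Delta}\psi_t(t')+\int_{t'}^te^{i(t-r)\Delta}b'(r)\rmd r.
\end{equation}
By \eqref{free}, $\psi_t$ is $(q-1)$-H\"older in time with values in $H^\ell$, and so is $V\psi_t$. As $\alpha>0$, we have $s\ge3+\ell$, so $\psi$ is Lipschitz in time with values in $H^{1+\ell}$. Also, $D^{1+\ell}F$ is locally $\alpha$-H\"older. For $\ell=0$ it remains to note that
\[
\big\|\big(DF(\psi(t))-DF(\psi(t'))\big)\psi_t(t')\big\|_{L^2}\lesssim\|\psi(t)-\psi(t')\|_{L^4}^\alpha\|\psi_t(t')\|_{L^4}.
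\]
For $\ell=1$, write $\nabla(DF(\psi)\psi_t)=D^2F(\psi)[\nabla\psi,\psi_t]+DF(\psi)\nabla\psi_t$. Each factor is $\alpha$-H\"older in time: $DF(\psi)$ and $D^2F(\psi)$ in $L^\infty$, $\nabla\psi$ and $\psi_t$ in $L^4$, and $\nabla\psi_t$ in $L^2$.

(c) Here $\psi_t\in L^\infty(0,T;W^{\ell,\infty})$ and $\psi_{tt}\in L^\infty(0,T;H^\ell)$. By \eqref{average}, it suffices to bound $\partial_t^2g_\epsilon(u)$ in $L^2(0,T;H^\ell)$, uniformly in $\vartheta$ and $0<\epsilon\le1$, where
\[
u=\operatorname{Re}(e^{-i\vartheta}\psi),\qquad g_\epsilon(y)=(y^2+\epsilon^2)^\sigma y.
\]
The derivatives of $g_\epsilon$ up to order $1+\ell$ are locally uniformly bounded. So the only term that needs attention is $g_\epsilon^{(2+\ell)}(u)u_t^2|\nabla u|^\ell$.

We have $|g_\epsilon^{(2+\ell)}(y)|^2\lesssim(y^2+\epsilon^2)^{2\sigma-1-\ell}$ and $2\sigma-1-\ell>-1/2$. Hence $\Theta_\epsilon(y)=\int_0^y|g_\epsilon^{(2+\ell)}|^2$ is locally bounded, uniformly in $\epsilon$. Integration by parts in time gives
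\[
\int_0^T\!\!\int_\Omega|g_\epsilon^{(2+\ell)}(u)|^2u_t^4|\nabla u|^{2\ell}
=\Big[\int_\Omega\Theta_\epsilon(u)u_t^3|\nabla u|^{2\ell}\Big]_0^T-\int_0^T\!\!\int_\Omega\Theta_\epsilon(u)\,\partial_t\big(u_t^3|\nabla u|^{2\ell}\big)\lesssim1.\qedhere
\]
\end{proof}

The next proposition replaces the CFL condition. Its proof occupies Section~\ref{sec:res}.

\begin{proposition}\label{prop:res}
In case {\rm(i)}, for $0\le n\le T/\tau$,
\begin{equation}\label{res}
\Big\|\tau\sum_{k<n}e^{-it_{k+\theta}\Delta}(I-\Pi)b(t_{k+\theta})\Big\|_{H^\ell}\lesssim\tau^{(\gamma-\ell)/2}.
\end{equation}
If moreover $\sigma<1/2$, then $b$ is bounded in $H^{3/2+\sigma}$ on $[0,T]$.
\end{proposition}

\subsection{Quadrature error and stability estimates}
Define the quadrature error
\[
\cE^n=P_N\Big(\int_0^{t_n}e^{-it\Delta}b(t)\rmd t-\tau\sum_{k<n}e^{-it_{k+\theta}\Delta}b(t_{k+\theta})\Big).
\]

\begin{proposition}\label{prop:quad}
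In both cases, $\|\cE^n\|_{H^\ell}\lesssim\tau^p$ for $0\le n\le T/\tau$.
\end{proposition}

\begin{proof}
In case (ii), $(I-\Pi)\cE^n=0$. In case (i), the integral in $\cE^n$ equals $e^{-it_n\Delta}\psi(t_n)-\psi_0$, which is bounded in $H^s$. Together with \eqref{res}, this gives $\|(I-\Pi)\cE^n\|_{H^\ell}\lesssim\tau^p$.

For the low modes, define on $(y,\lambda)\in[0,1]\times[0,\kappa]$
\[
\zeta_0(y,\lambda)=\frac1{i\lambda}-\frac{e^{-i\lambda y}}{1-e^{-i\lambda}},\qquad\zeta_1=i\partial_\lambda\zeta_0.
\]
The singularity at $\lambda=0$ is removable, with $\zeta_0(y,0)=y-1/2$. Since $\kappa<2\pi$, both functions are smooth. They satisfy
\[
(\partial_y+i\lambda)\zeta_0=1,\quad(\partial_y+i\lambda)\zeta_1=\zeta_0,\quad
\zeta_0(1,\lambda)-\zeta_0(0,\lambda)=1,\quad\zeta_1(1,\lambda)=\zeta_1(0,\lambda).
\]
Let $y(t)\in(0,1]$ be congruent to $t/\tau-\theta$ modulo $1$, and put $\cK_j(t)=\tau e^{-it\Delta}\zeta_j(y(t),-\tau\Delta)\Pi$. These operators have norm $O(\tau)$ on $H^\ell$. The function $\cK_0$ is left-continuous, has derivative $e^{-it\Delta}\Pi$ between the nodes $t_{k+\theta}$, and jumps by $-\tau e^{-it\Delta}\Pi$ at each node. The function $\cK_1$ is continuous, with $\tau\cK_1'=\cK_0$. Integration by parts gives
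\begin{equation}\label{low}
\Pi\cE^n=P_N\big[\cK_0b\big]_0^{t_n}-P_N\mathcal I(b'),\qquad\mathcal I(c)=\int_0^{t_n}\cK_0(t)c(t)\rmd t.
\end{equation}

At both endpoints $y=1-\theta$, and $|\zeta_0(1-\theta,\lambda)|\lesssim\lambda^{q-1}$ because $\zeta_0(1/2,0)=0$. So the boundary term is $O(\tau^q)$ in $H^\ell$ by Lemma~\ref{lem:b}(a). Estimating directly, and after one more integration by parts, we also have
\begin{equation}\label{I}
\|\mathcal I(c)\|_{H^\ell}\lesssim\tau\|c\|_{L^\infty H^\ell},\qquad
\|\mathcal I(c)\|_{H^\ell}\lesssim\tau^2\big(\|c\|_{L^\infty H^\ell}+\|c'\|_{L^1H^\ell}\big).
\end{equation}
The first bound settles the LTFS method. The second bound and Lemma~\ref{lem:b}(c) settle the STFS method in case (ii).

For the STFS method in case (i), let $c$ be the piecewise linear interpolant of $b'$ at the times $t_k$. By Lemma~\ref{lem:b}(b), $b'-c=O(\tau^\alpha)$ and $c'=O(\tau^{\alpha-1})$ in $H^\ell$. Thus \eqref{I} gives $\|\mathcal I(b')\|_{H^\ell}\lesssim\tau^{1+\alpha}$. For $\alpha=0$ this is just the first bound in \eqref{I}. Finally, $1+\alpha\ge p$ because $\sigma\ge\ell/2$.
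\end{proof}

Let $\Psi(v)=(\Phi_B^\tau(v)-v)/\tau$. Then $\Psi(v)=G(V,v)$, where
\[
G(y,z)=z\,\frac{e^{-i\tau(y+\beta|z|^{2\sigma})}-1}\tau.
\]
On bounded sets and uniformly in $\tau\le1$, the function $G$ is $C^1$ with bounded derivatives. For $z\ne0$,
\begin{equation}\label{G}
|\partial_y^2G|+|\partial_yD_zG|\lesssim1,\qquad|D_z^2G|\lesssim|z|^{2\sigma-1}.
\end{equation}
In particular, $DG$ is locally Lipschitz if $\sigma\ge1/2$. Therefore, if $\|z\|_{Y^\ell}\le M$ and $\|v\|_{L^\infty}\le M$,
\begin{equation}\label{lip}
\|\Psi(z)-\Psi(v)\|_{H^\ell}\le C(M)\|z-v\|_{H^\ell}.
\end{equation}
For $\ell=1$ this follows from the pointwise bound
\[
|\nabla(\Psi(z)-\Psi(v))|\lesssim|z-v|(|\nabla V|+|\nabla z|)+|\nabla(z-v)|.
\]
If $\beta=0$, then $\Psi$ is linear and \eqref{lip} needs no bound on $v$.

\begin{proposition}\label{prop:stab}
Let $V\in Y^\ell$, $\psi\in\cX^s$ and $e^n=P_N\psi(t_n)-\psi^n$. Suppose that $\|v^k\|_{L^\infty}\le M$ for all $k<n$, or that $\beta=0$. Then
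\begin{equation}\label{stab}
\|e^{-it_n\Delta}e^n-\cE^n\|_{H^\ell}\le C(M)\Big(\tau^q+h^{2q}+\tau\sum_{k<n}\|e^k\|_{H^\ell}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Iterating \eqref{scheme} and subtracting the result from Duhamel's formula gives
\begin{equation}\label{erroreq}
e^{-it_n\Delta}e^n=\cE^n+\tau\sum_{k<n}e^{-it_{k+\theta}\Delta}P_N\big(b(t_{k+\theta})-\Psi(v^k)\big).
\end{equation}
Put $\varphi_k=V+f(|\psi(t_{k+\theta})|^2)$ and $z^k=e^{i\theta\tau\varphi_k}\psi(t_{k+\theta})$. Both are bounded in the algebra $Y^\ell$. We claim that
\begin{equation}\label{cons}
\|\Psi(z^k)-b(t_{k+\theta})\|_{H^\ell}+\|z^k-e^{i\theta\tau\Delta}P_N\psi(t_k)\|_{H^\ell}\lesssim\tau^q+h^{2q}.
\end{equation}
The first difference equals
\[
\Big(\frac{e^{-i(1-\theta)\tau\varphi_k}-e^{i\theta\tau\varphi_k}}\tau+i\varphi_k\Big)\psi(t_{k+\theta}),
\]
which is $O(\tau^{1+2\theta})$ in $Y^\ell$, and $1+2\theta\ge q$. For the second difference, $z^k=\psi(t_{k+\theta})-\theta\tau b(t_{k+\theta})+O(\tau^2)$ in $Y^\ell$, and
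\[
\psi(t_{k+\theta})-\theta\tau b(t_{k+\theta})-e^{i\theta\tau\Delta}\psi(t_k)=\int_{t_k}^{t_{k+\theta}}\big(e^{i(t_{k+\theta}-t)\Delta}b(t)-b(t_{k+\theta})\big)\rmd t.
\]
The right side is $O(\tau^q)$ in $H^\ell$ by \eqref{free} and Lemma~\ref{lem:b}(a). Since $\|(I-P_N)\psi(t_k)\|_{H^\ell}\lesssim h^{2q}$, the claim follows. Now insert $\Psi(z^k)$ into \eqref{erroreq} and apply \eqref{lip} and \eqref{cons}.
\end{proof}

\subsection{Optimal error bounds}\label{sec:final}
\begin{proof}[Proof of Theorems \ref{thm:LT} and \ref{thm:ST}]
It suffices to show that $\|e^n\|_{H^\ell}\lesssim\tau^p+h^{2q}$.

\emph{Case} (ii), \emph{and case} (i) \emph{with $\sigma\ge1/2$ or $d=1$.} By the embedding $H^2\subset L^\infty$, we can choose $M$ independent of $\tau,h,n$ with $\|e^{i\theta\tau\Delta}P_N\psi(t_n)\|_{L^\infty}\le M-1$. Suppose that $\|v^k\|_{L^\infty}\le M$ for $k<n$. Propositions~\ref{prop:quad} and~\ref{prop:stab} and Gronwall's inequality give
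\[
\|e^n\|_{H^\ell}\le C(M)(\tau^p+h^{2q}).
\]
The induction closes once $\|e^{i\theta\tau\Delta}e^n\|_{L^\infty}\le1$. In case (ii), this holds for small $h$ by the inverse inequality, since $h^{-d/2}(\tau+h^2)\lesssim h^{1/2}$.

In case (i), let $r=1$ if $d=1$, and $r=2$ otherwise. For $\|v\|_{L^\infty}\le M$ we have
\[
\|\Psi(v)\|_{H^r}\le C(M)(1+\|v\|_{H^r}).
\]
This follows from the chain rule, using \eqref{G} and $\|\nabla v\|_{L^4}^2\lesssim\|v\|_{L^\infty}\|v\|_{H^2}$ when $r=2$. By \eqref{scheme} and Gronwall's inequality, $\|\psi^n\|_{H^r}\le C(M)$. Hence, for small $\tau$ and $h$,
\[
\|e^{i\theta\tau\Delta}e^n\|_{L^\infty}\lesssim\|e^n\|_{L^2}^{1/8}\|e^n\|_{H^r}^{7/8}\le C(M)(\tau+h^2)^{1/8}
\]
is at most $1$.

\emph{Case} (i) \emph{with $\sigma<1/2$.} Here $\ell=0$, and we avoid bounding $v^n$. As observed in \cite{BW}, the nonlinear flow satisfies a Lipschitz bound that depends on only one of its arguments. Indeed, $|1-y^{2\sigma}|\le|1-y|$ for $y\ge0$, so pointwise
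\begin{equation}\label{onesided}
|\Phi_B^\tau(z)-\Phi_B^\tau(v)|\le|z-v|+\tau|\beta||z|\,\big||z|^{2\sigma}-|v|^{2\sigma}\big|\le\big(1+\tau|\beta||z|^{2\sigma}\big)|z-v|.
\end{equation}
We apply this to the corrected solution
\[
\tilde\psi^n=P_N\psi(t_n)-e^{it_n\Delta}\cE^n=e^{it_n\Delta}P_N\Big(\psi_0+\tau\sum_{k<n}e^{-it_{k+\theta}\Delta}b(t_{k+\theta})\Big).
\]
By Proposition~\ref{prop:res}, $\tilde v^n=e^{i\theta\tau\Delta}\tilde\psi^n$ is bounded in $H^{3/2+\sigma}\subset L^\infty$. By \eqref{lip}, \eqref{cons} and Proposition~\ref{prop:quad},
\[
\|b(t_{n+\theta})-\Psi(\tilde v^n)\|_{L^2}\lesssim\tau^p+h^{2q}.
\]
Moreover,
\[
\tilde\psi^{n+1}-\psi^{n+1}=e^{i(1-\theta)\tau\Delta}P_N\Big(\Phi_B^\tau(\tilde v^n)-\Phi_B^\tau(v^n)+\tau\big(b(t_{n+\theta})-\Psi(\tilde v^n)\big)\Big).
\]
So \eqref{onesided} yields
\[
\|\tilde\psi^{n+1}-\psi^{n+1}\|_{L^2}\le(1+C\tau)\|\tilde\psi^n-\psi^n\|_{L^2}+C\tau(\tau^p+h^{2q}).
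\]
Since $\tilde\psi^0=\psi^0$, Gronwall's inequality and Proposition~\ref{prop:quad} finish the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:res} for the resonant modes}\label{sec:res}

The operator $I-\Pi$ maps $H^\gamma$ to $H^\ell$ with norm $O(\tau^{(\gamma-\ell)/2})$. This handles $V\psi$, and also $F(\psi)$ when $\sigma=1$. We may therefore assume $\gamma=\min\{s,1+\nu\}$. By \eqref{average}, it remains to treat $g(u)$, where $u=\operatorname{Re}(e^{-i\vartheta}\psi)$. All estimates below are uniform in $\vartheta$.

\subsection{Localization to the nodal set}
Let $\delta\in(0,1/4]$ be a constant depending only on $d$, chosen in Section~\ref{sec:flux}. Take a smooth partition of unity
\[
\sum_{K\in2^{\mathbb Z}}\sum_\phi\hat\phi(\xi/K)=1\qquad(\xi\neq0).
\]
Here $\phi$ runs through finitely many Schwartz functions, and each $\hat\phi$ is supported in a ball $B(\xi_0,\delta)$ with $1/2\le|\xi_0|\le2$. Fix one $\phi$ and $K\ge1$, and put $\omega=\xi_0/|\xi_0|$. The multiplier with symbol $\hat\phi(\xi/K)$ is
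\[
S_Kv(x)=\int_{\R^d}\phi(y)v(x-y/K)\rmd y.
\]
All moments of $\phi$ vanish.

Let $U$ be the projection of $u$ onto $|\xi|\le K$. It is real and bounded in $\cX^s$. Set $\Gamma=1+\sup_t\|\nabla U(t)\|_{L^\infty}$. By Bernstein's inequality and Sobolev embedding,
\begin{equation}\label{Gamma}
\Gamma\lesssim K^{1/2}\quad\text{if }s=2,\qquad\Gamma\lesssim1\quad\text{if }s\ge3.
\end{equation}
For $z\in\R$ and $\vp\in\R^d$, define
\[
\cH(z,\vp)=\int_{\R^d}\phi(y)g(z-\vp\cdot y)\rmd y.
\]

\begin{lemma}\label{lem:lin}
Uniformly in time, $\|S_Kg(u)-K^{-\nu}\cH(KU,\nabla U)\|_{L^2}\lesssim K^{-\gamma}$.
\end{lemma}

\begin{proof}
Both $u$ and $U$ are bounded, so $\|g(u)-g(U)\|_{L^2}\lesssim K^{-s}$. Put
\[
Z_1(x,y)=U(x-y/K),\qquad Z_0(x,y)=U(x)-y\cdot\nabla U(x)/K.
\]
By homogeneity,
\begin{equation}\label{diff}
S_Kg(U)-K^{-\nu}\cH(KU,\nabla U)=\int\phi(y)\big(g(Z_1)-g(Z_0)\big)\rmd y.
\end{equation}
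Taylor's formula gives $\|Z_1-Z_0\|_{L^2_x}\lesssim|y|^2K^{-2}$.

If $s=2$, then $|Z_0|+|Z_1|\lesssim1+|y|$ by \eqref{Gamma}. Hence $|g(Z_1)-g(Z_0)|\lesssim(1+|y|)^{\nu-1}|Z_1-Z_0|$, and the claim follows.

If $s\ge3$, let $j_0=\lceil\nu\rceil-1$. Let $T_a(z)=\sum_{j\le j_0}c_j(a)z^j$ be the Taylor polynomial of $g$ of degree $j_0$ at $a$. The coefficients $c_j$ are locally bounded. Since $g^{(j_0)}$ is globally H\"older of order $\nu-j_0$, we have $|(g-T_a)'(z)|\lesssim|z-a|^{\nu-1}$.

Take $a=U(x)$. Then $|Z_0-a|+|Z_1-a|\lesssim|y|/K$, so $g-T_a$ contributes $O(K^{-(\nu-1)-2})$ to \eqref{diff} in $L^2$. The integral of $\phi(y)T_a(Z_0)$ vanishes, since $T_a(Z_0)$ is a polynomial in $y$. The integral of $\phi(y)T_a(Z_1)$ equals $\sum_jc_j(U)S_K(U^j)$. This is $O(K^{-s})$ in $L^2$, because $H^s$ is an algebra.
\end{proof}

Fix a smooth odd function $\eta$ with $0\le\eta\le1$ on $[0,1]$, $\eta=0$ on $[0,1/2]$ and $\eta=1$ on $[3/4,1]$. For $\mu>1$ define
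\[
\mathsf a_\mu(z,\vp)=\eta\Big(\frac{\omega\cdot\vp}{|\vp|}\Big)|\vp|^\mu\arctan\frac z{|\vp|},\qquad
\mathsf r_\mu(z,\vp)=\Big|\eta\Big(\frac{\omega\cdot\vp}{|\vp|}\Big)\Big|\frac{|\vp|^{\mu+2}}{z^2+|\vp|^2},
\]
both being zero when $\vp=0$. These functions are $C^1$. They are $O(|\vp|^\mu)$, and their gradients in $(z,\vp)$ are $O(|\vp|^{\mu-1})$.

\begin{lemma}\label{lem:H}
We have $|\cH|\lesssim\mathsf r_\nu$.
\end{lemma}

\begin{proof}
Clearly $\cH(z,0)=0$. Both sides are homogeneous of degree $\nu$, so we may take $|\vp|=1$. The push-forward of $\phi$ under $y\mapsto\vp\cdot y$ has Fourier transform $\lambda\mapsto\hat\phi(\lambda\vp)$. If $|\omega\cdot\vp|<3/4$, the line $\R\vp$ is at distance more than $\sqrt7/8>\delta$ from $\xi_0$. Then the push-forward vanishes, and $\cH(z,\vp)=0$.

It remains to show $|\cH(z,\vp)|\lesssim(1+z^2)^{-1}$. This is clear for $|z|\le1$. For $|z|>1$, fix an integer $j_1\ge\nu+2$, and let $T_z$ be the Taylor polynomial of $g$ of degree $j_1-1$ at $z$. Then
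\[
|(g-T_z)(z+t)|\lesssim|z|^{\nu-j_1}|t|^{j_1}\qquad(t\in\R).
\]
For $|t|\le|z|/2$ this is Taylor's formula, and for $|t|>|z|/2$ each term can be bounded separately. The vanishing moments of $\phi$ now give $|\cH|\lesssim|z|^{\nu-j_1}\le z^{-2}$.
\end{proof}

Set $a_\mu=\mathsf a_\mu(KU,\nabla U)$ and $\varrho_\mu=\mathsf r_\mu(KU,\nabla U)$. Let $\vv$ be any vector with $|\vv-2K\xi_0|\le K/4$. If $|\omega\cdot\vp|\ge|\vp|/2$, then $\operatorname{sgn}(\omega\cdot\vp)\,\vv\cdot\vp\ge K|\vp|/4$. Therefore $(\vv\cdot\vp)\partial_z\mathsf a_\mu\ge K\mathsf r_\mu/4$ everywhere. By the chain rule,
\begin{equation}\label{mono}
\vv\cdot\nabla a_\mu\ge\frac{K^2}4\varrho_\mu-CK|\nabla U|^{\mu-1}|\nabla^2U|.
\end{equation}
Taking $\vv=2K\xi_0$ and integrating over $\Omega$, we obtain at each time
\begin{equation}\label{static}
\int_\Omega\varrho_\mu\lesssim K^{-1}\int_\Omega|\nabla U|^{\mu-1}|\nabla^2U|.
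\end{equation}

\subsection{A local smoothing estimate}\label{sec:flux}
Let $w=e^{it\Delta}w_0$, where $\|w_0\|_{L^2}=1$ and $w_0$ has frequencies in $B(K\xi_0,\delta K)$. Let $\chi(x)=c(\delta K)^d(1+\delta K|x|)^{-d-1}$, normalized so that $\int_{\R^d}\chi=1$. Define the averaged mass and current
\[
m=\chi*|w|^2,\qquad J=2\chi*\operatorname{Im}(\bar w\nabla w).
\]
They are periodic and satisfy $m>0$, $\int_\Omega m=1$ and $\partial_tm+\operatorname{div}J=0$.

The function $\tilde w=e^{-iK\xi_0\cdot x}w$ has frequencies in $B(0,\delta K)$. It is therefore reproduced by convolution with a fixed Schwartz function rescaled to width $(\delta K)^{-1}$. The Cauchy-Schwarz inequality gives
\[
|\tilde w|^2+(\delta K)^{-2}|\nabla\tilde w|^2\le C_dm,
\]
where $C_d$ denotes constants that depend only on $d$. We also have $\chi*\chi\le C_d\chi$, $|\nabla\chi|\le C_d\delta K\chi$, and
\[
\operatorname{Im}(\bar w\nabla w)=K\xi_0|w|^2+\operatorname{Im}(\overline{\tilde w}\nabla\tilde w).
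\]
It follows that $|J-2K\xi_0m|\le C_d\delta Km$. We fix $\delta$ so that $C_d\delta\le1/4$ in this inequality. Then, pointwise,
\begin{equation}\label{mass}
|w|^2\lesssim m,\qquad|J/m-2K\xi_0|\le K/4,\qquad|\partial_tm|=|\operatorname{div}J|\lesssim K^2m.
\end{equation}
Finally, put
\[
A=|\nabla^2U|+|U_t|+K^{-1}|\nabla U_t|,\qquad\mathcal A=\int_0^T\!\!\int_\Omega Am.
\]

\begin{lemma}\label{lem:flux}
If $\tau K^2\gtrsim1$ and $n\le T/\tau$, then
\[
\tau\sum_{k<n}\int_\Omega(\varrho_\nu|w|^2)(t_{k+\theta})\lesssim\tau K\,\Gamma^{\nu-1}(1+\mathcal A).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N(t)=\int_\Omega\varrho_\nu m$. The chain rule gives $|\partial_ta_\nu|+|\partial_t\varrho_\nu|\lesssim K\Gamma^{\nu-1}A$. By \eqref{mass}, we may apply \eqref{mono} at each point with $\vv=J/m$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega a_\nu m=\int_\Omega\big(m\,\partial_ta_\nu+J\cdot\nabla a_\nu\big)\ge\frac{K^2}4\mathcal N-CK\Gamma^{\nu-1}\int_\Omega Am.
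\]
Since $|\int_\Omega a_\nu m|\lesssim\Gamma^\nu\lesssim K\Gamma^{\nu-1}$, integration in time gives
\[
\int_0^T\mathcal N\lesssim K^{-1}\Gamma^{\nu-1}(1+\mathcal A).
\]
By \eqref{mass} again, $|\mathcal N'|\lesssim K^2\mathcal N+K\Gamma^{\nu-1}\int_\Omega Am$. Hence $\int_0^T|\mathcal N'|\lesssim K\Gamma^{\nu-1}(1+\mathcal A)$. We conclude with $|w|^2\lesssim m$ and the elementary sampling inequality used by Gallagher \cite{Gallagher}:
\[
\tau\sum_{k<n}\mathcal N(t_{k+\theta})\le\int_0^T\mathcal N+\tau\int_0^T|\mathcal N'|.\qedhere
\]
\end{proof}

To bound $\mathcal A$ we use the periodic Strichartz estimate of Bourgain and Demeter \cite[Theorem~2.4]{BD}; see also \cite{KV}. On a rectangular torus of dimension $d\le3$, if $v$ has frequencies in a ball of radius $\Lambda\ge1$, then for every $\epsilon>0$
\begin{equation}\label{strichartz}
\|e^{it\Delta}v\|_{L^{10/3}((0,T)\times\Omega)}\le C(\epsilon,T,\Omega)\Lambda^\epsilon\|v\|_{L^2}.
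\end{equation}
The center of the ball is arbitrary, by Galilean invariance.

\begin{lemma}\label{lem:A}
If $s=2$, then $\mathcal A\le C(\epsilon)K^\epsilon$ for every $\epsilon>0$. If $s\ge3$, then $\mathcal A\lesssim1$.
\end{lemma}

\begin{proof}
Note that $\mathcal A=\int_0^T\!\int_\Omega(\chi*A)|w|^2$.

Let $s=2$, and let $\mathcal M$ be a multiplier whose symbol is bounded by $1$ and supported in $|\xi|\le K$. By \eqref{duhamel-t}, \eqref{strichartz}, Lemma~\ref{lem:b}(a) and Minkowski's inequality, $\|\mathcal M\psi_t\|_{L^{10/3}_{t,x}}\lesssim K^\epsilon$. Since $V\in H^2$, the function $b$ is bounded in $H^1\subset L^{10/3}$. Hence $\mathcal M\Delta\psi=-i\mathcal M(\psi_t-b)$ obeys the same bound. Each component of $\nabla^2U$, $U_t$ and $K^{-1}\nabla U_t$ is the real part of a function of one of these two types. So $\|A\|_{L^{10/3}_{t,x}}\lesssim K^\epsilon$, and
\[
\mathcal A\le\|A\|_{L^{5/2}_{t,x}}\|w\|_{L^{10/3}_{t,x}}^2\lesssim K^{3\epsilon}.
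\]

Let $s\ge3$. Then $A$, and hence $\chi*A$, is bounded in $L^\infty(0,T;H^1)$. Let $A_\Lambda$, for dyadic $\Lambda\ge1$, be the Littlewood-Paley pieces of $\chi*A$. Bernstein's inequality gives $\|A_\Lambda\|_{L^{5/2}_{t,x}}\lesssim\Lambda^{-7/10}$. Split $w=\sum_jw_j$ according to a tiling of frequency space by cubes of side $\Lambda$. For each $j$, the integral $\int_\Omega A_\Lambda w_j\bar w_{j'}$ vanishes for all but $O(1)$ neighboring indices $j'$. By H\"older's inequality and \eqref{strichartz},
\[
\Big|\int_0^T\!\!\int_\Omega A_\Lambda|w|^2\Big|\lesssim\Lambda^{-7/10+2\epsilon}\sum_j\|w_j(0)\|_{L^2}^2=\Lambda^{-7/10+2\epsilon}.
\]
This is summable in $\Lambda$.
\end{proof}

\subsection{Summation over the frequencies}
\begin{proof}[Proof of Proposition \ref{prop:res}]
Only blocks with $\tau K^2\gtrsim1$ meet the range of $I-\Pi$. For such a block let
\[
R_K=\tau\sum_{k<n}e^{-it_{k+\theta}\Delta}S_Kg(u(t_{k+\theta})).
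\]
If $R_K\ne0$, take $w_0=R_K/\|R_K\|_{L^2}$ in Section~\ref{sec:flux}. Lemmas~\ref{lem:lin} and~\ref{lem:H} give
\[
\|R_K\|_{L^2}=\tau\sum_{k<n}\big\langle S_Kg(u(t_{k+\theta})),w(t_{k+\theta})\big\rangle
\lesssim K^{-\gamma}+K^{-\nu}\tau\sum_{k<n}\int_\Omega(\varrho_\nu|w|)(t_{k+\theta}).
\]
By the Cauchy-Schwarz inequality, \eqref{static} and Lemma~\ref{lem:flux}, the last term is at most
\[
CK^{-\nu}\big(K^{-1}\Gamma^{\nu-1}\big)^{1/2}\big(\tau K\Gamma^{\nu-1}(1+\mathcal A)\big)^{1/2}=C\tau^{1/2}K^{-\nu}\Gamma^{\nu-1}(1+\mathcal A)^{1/2}.
\]
Now use \eqref{Gamma} and Lemma~\ref{lem:A}. For $s\ge3$ this quantity is $O(\tau^{1/2}K^{-\nu})$. For $s=2$ it is $O(\tau^{1/2}K^{-1-\sigma+\epsilon})$, and we take $\epsilon<\sigma$. In either case $\|R_K\|_{L^2}\lesssim\tau^{1/2}K^{1-\gamma}$. Since $\gamma-\ell\ge2$, summing over $\phi$ and dyadic $K$ gives
\[
\sum_{K\gtrsim\tau^{-1/2}}\|R_K\|_{H^\ell}\lesssim\tau^{1/2}\sum_{K\gtrsim\tau^{-1/2}}K^{1+\ell-\gamma}\lesssim\tau^{(\gamma-\ell)/2}.
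\]
This proves \eqref{res}.

Now let $\sigma<1/2$, so that $\nu<2$. We have $\varrho_\nu^2\le\varrho_{2\nu}$. By \eqref{static} and $H^1\subset L^6$,
\[
\|\varrho_\nu\|_{L^2}^2\lesssim K^{-1}\|\nabla U\|_{L^{4\nu-2}}^{2\nu-1}\|\nabla^2U\|_{L^2}\lesssim K^{-1}.
\]
Lemmas~\ref{lem:lin} and~\ref{lem:H} give $\|S_Kg(u)\|_{L^2}\lesssim K^{-2}+K^{-3/2-2\sigma}$. So $g(u)$ is bounded in $H^{3/2+\sigma}$, and therefore so is $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

For a stationary solution $Q$ we have $b=-iQ''$. Let $\tau=2\pi/l^2$, $N\ge2l$ and $n=\lfloor T/\tau\rfloor$. The mode $-l$ is retained by $P_N$, and $h^2\lesssim\tau$. On this mode the integral in $\cE^n$ vanishes, while all terms of the sum are equal. Thus
\begin{equation}\label{exact}
|\widehat{\cE^n}_{-l}|=t_nl^2|\hat Q_l|.
\end{equation}
Whenever Proposition~\ref{prop:stab} applies, it follows that
\begin{equation}\label{lower}
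l^{2+\ell}|\hat Q_l|\lesssim\|\cE^n\|_{H^\ell}\lesssim\err_\ell+\tau^q.
\end{equation}

\subsection{Low regularity nonlinearity}
The nonzero real solutions of $Q''+g(Q)=0$ are periodic and have simple zeros, by conservation of $\frac12Q'^2+\frac1{\nu+1}|Q|^{\nu+1}$. After a translation and the scaling $Q\mapsto\lambda^{1/\sigma}Q(\lambda\,\cdot)$, we obtain one with period $2\pi$, $Q(0)=0$ and $Q'(0)>0$. It is a stationary solution of \eqref{NLSE} for $V=0$ and $\beta=-1$.

We have $Q\in C^3$, and $g^{(j)}\in L^2_{\rm loc}$ for $j<\nu+1/2$. As the zeros of $Q$ are simple, $g(Q)\in H^j$ for all such $j\le3$. This gives the stated regularity of $Q$.

Since $g$ is not a polynomial, its Fourier transform is not supported at the origin. So there is a Schwartz function $\phi$ with $\hat\phi\in C_c^\infty(\R\setminus\{0\})$ and $\int\phi(y)g(-y)\rmd y\ne0$. By dominated convergence, as $K\to\infty$,
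\[
K^\nu\sum_l\hat\phi(l/K)\,l^2\hat Q_l=\int\phi(y)\,g\big(KQ(-y/K)\big)\rmd y\longrightarrow Q'(0)^\nu\int\phi(y)g(-y)\rmd y\ne0.
\]
The sum has $O(K)$ terms, all with $|l|$ comparable to $K$. This has two consequences.

First, by the Cauchy-Schwarz inequality, $\sum_{|l|\sim K}|\hat Q_l|^2\gtrsim K^{-2\nu-5}$. Taking $K$ to be a large multiple of $N$ gives the lower bound for $Q-P_NQ$. Second, along a sequence $l\to\infty$,
\begin{equation}\label{coef}
l^2|\hat Q_l|\gtrsim l^{-\nu-1}\gtrsim\tau^{1+\sigma}.
\end{equation}

Since $d=1$, Section~\ref{sec:final} shows that the $v^k$ are bounded in $L^\infty$ for both methods. For the STFS method, let $s$ be the least integer above $2+2\sigma$. Then $2+\ell\le s\le4+\ell$, $Q\in H^s$ and $q>1+\sigma-\ell/2$. So \eqref{lower} and \eqref{coef} give $\err_\ell\gtrsim\tau^{1+\sigma-\ell/2}$.

For the LTFS method with $\sigma<1/2$, we replace \eqref{lip} by an estimate in $W^{1,1}$. For bounded $z\ne0$ and bounded $v$,
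\[
|D_zG(0,z)-D_zG(0,v)|\lesssim|z|^{2\sigma-1}|z-v|.
\]
If $|z-v|\le|z|/2$, this follows from \eqref{G}. Otherwise it follows from $|D_zG(0,z)|\lesssim|z|^{2\sigma}$. Since $|Q|^{2\sigma-1}\in L^1$ and $H^1\subset L^\infty$, we get
\[
\|\partial_x(\Psi(Q)-\Psi(\psi^k))\|_{L^1}\lesssim\|Q-\psi^k\|_{H^1}.
\]
Direct differentiation gives $\|\partial_x(b-\Psi(Q))\|_{L^1}\lesssim\tau$. Take the coefficient of the mode $-l$ in \eqref{erroreq} and multiply it by $l$. With \eqref{exact}, this yields $l^3|\hat Q_l|\lesssim\err_1+\tau$. By \eqref{coef}, $\err_1\gtrsim\tau^{1/2+\sigma}$. This proves (i).

\subsection{Low regularity potential}
Put
\[
Q(x)=1+\frac14\sum_{j\ge1}j^{-2}\,2^{-j(r+2)}\cos(2^jx),\qquad V=Q''/Q.
\]
Then $Q\ge1/2$ and $Q\in H^{r+2}\cap C^s$, so $V\in H^r\cap C^{s-2}\subset Y^\ell$. The function $Q$ is a stationary solution of \eqref{NLSE} for $\beta=0$. For $l=2^j$ we have $l^2|\hat Q_l|=j^{-2}l^{-r}/8$. Thus \eqref{lower} gives
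\[
\tau^{(r-\ell)/2}|\ln\tau|^{-2}\lesssim\err_\ell+\tau^{(s-\ell)/2}.
\]
Since $r<s$, the last term can be absorbed. This proves (ii).\qed

\section{Conclusion}
A low regularity power nonlinearity does not require a step size restriction for the LTFS and STFS methods, whereas a low regularity potential does. Without any restriction, the Lie-Trotter method has first order in $L^2$ for every $\sigma>0$, and in $H^1$ exactly when $\sigma\ge1/2$. The Strang method has the sharp order $\min\{2,1+\sigma\}$ in $L^2$ and, for non-integer $\sigma\ge1/2$, the sharp order $\min\{2,1/2+\sigma\}$ in $H^1$. Under the CFL condition its thresholds for second order drop to $\sigma>1/4$ and $\sigma>3/4$.

For $\sigma<1/2$ we have shown that the $H^1$-order of the Lie-Trotter method is at most $1/2+\sigma$, but we have not proved a matching upper bound. Pseudospectral discretizations are also not covered by our analysis.

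\begin{thebibliography}{99}
\bibitem{BCF} W. Bao, Y. Cai and Y. Feng, Improved uniform error bounds of the time-splitting methods for the long-time (nonlinear) Schr\"odinger equation, Math. Comp. 92 (2023), 1109--1139.
\bibitem{BMW} W. Bao, Y. Ma and C. Wang, Optimal error bounds on time-splitting methods for the nonlinear Schr\"odinger equation with low regularity potential and nonlinearity, Math. Models Methods Appl. Sci. 34 (2024), 803--844.
\bibitem{BSW} W. Bao, Q. Sun and C. Wang, A potential projection method for the nonlinear Schr\"odinger equation with low regularity potential, arXiv:2610.19430.
\bibitem{BW} W. Bao and C. Wang, Error estimates of the time-splitting methods for the nonlinear Schr\"odinger equation with semi-smooth nonlinearity, Math. Comp. 93 (2024), 1599--1631.
\bibitem{EWI} W. Bao and C. Wang, Optimal error bounds on the exponential wave integrator for the nonlinear Schr\"odinger equation with low regularity potential and nonlinearity, SIAM J. Numer. Anal. 62 (2024), 93--118.
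\bibitem{BWW} W. Bao, C. Wang and Y. Wu, Optimal error bounds on the exponential wave integrator for nonlinear Schr\"odinger equations with highly singular potential, arXiv:2605.03355.
\bibitem{Becker} S. Becker, N. Galke, R. Salzmann and L. van Luijk, Convergence rates for the Trotter splitting for unbounded operators, Found. Comput. Math. (2025).
\bibitem{BBD} C. Besse, B. Bid\'egaray and S. Descombes, Order estimates in time of splitting methods for the nonlinear Schr\"odinger equation, SIAM J. Numer. Anal. 40 (2002), 26--40.
\bibitem{BM} G. Bourdaud and Y. Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, J. Funct. Anal. 97 (1991), 351--360.
\bibitem{BD} J. Bourgain and C. Demeter, The proof of the $l^2$ decoupling conjecture, Ann. of Math. 182 (2015), 351--389.
\bibitem{Burgarth} D. Burgarth, P. Facchi, A. Hahn, M. Johnsson and K. Yuasa, Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry, Phys. Rev. Research 6 (2024), 043155.
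\bibitem{Carles} R. Carles, Time splitting and error estimates for nonlinear Schr\"odinger equations with a potential, arXiv:2408.14816.
\bibitem{CK} W. Choi and Y. Koh, On the splitting method for the nonlinear Schr\"odinger equation with initial data in $H^1$, Discrete Contin. Dyn. Syst. 41 (2021), 3837--3867.
\bibitem{CS} P. Constantin and J.-C. Saut, Local smoothing properties of dispersive equations, J. Amer. Math. Soc. 1 (1988), 413--439.
\bibitem{ESS} J. Eilinghoff, R. Schnaubelt and K. Schratz, Fractional error estimates of splitting schemes for the nonlinear Schr\"odinger equation, J. Math. Anal. Appl. 442 (2016), 740--760.
\bibitem{FJ} E. Faou and T. J\'ez\'equel, Resonant time steps and instabilities in the numerical integration of Schr\"odinger equations, arXiv:1311.2099.
\bibitem{Gallagher} P. X. Gallagher, The large sieve, Mathematika 14 (1967), 14--20.
\bibitem{Ignat} L. I. Ignat, A splitting method for the nonlinear Schr\"odinger equation, J. Differential Equations 250 (2011), 3022--3046.
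\bibitem{Kato} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.
\bibitem{KV} R. Killip and M. Vi\c san, Scale invariant Strichartz estimates on tori and applications, Math. Res. Lett. 23 (2016), 445--472.
\bibitem{Lubich} C. Lubich, On splitting methods for Schr\"odinger-Poisson and cubic nonlinear Schr\"odinger equations, Math. Comp. 77 (2008), 2141--2153.
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\end{thebibliography}

\end{document}
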